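\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vDH}{\mathbf{DH}}
\newcommand{\ptl}{\textsc{PTL}}
\newcommand{\Alph}{\mathrm{Alph}}
\newcommand{\ad}{\operatorname{ad}}

\title{Beyond Piecewise Testable Languages:\\
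Decidable and Undecidable Separability of Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separability by a class $\cS$ asks whether some language of $\cS$ contains one
given language and avoids another. For context-free inputs, the problem is
undecidable as soon as $\cS$ can test prefixes, yet it is decidable for the
piecewise testable languages. We locate the border between these two behaviors
among the varieties of finite groups and the varieties of finite monoids that are
determined by their regular $\mathcal J$-classes. For such a variety,
separability is undecidable unless all regular $\mathcal J$-classes are groups and
these groups satisfy a common nontrivial semigroup identity. If the groups of the
variety are specified by laws, this condition is also sufficient.

In particular, the piecewise testable languages are the only nontrivial star-free
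class of this kind with decidable separability. Above them lies an infinite chain
of decidable classes, which count scattered substrings of bounded length modulo
arbitrary integers. We also determine when separability is equivalent to the
diagonal problem in every full trio. The algorithms rest on a criterion for
inseparability that holds for arbitrary languages.
\end{abstract}

\section{Introduction}

A language $S$ \emph{separates} $I$ from $E$ if $I\subseteq S$ and
$S\cap E=\emptyset$. Every class $\cC$ of inputs and every class $\cS$ of
separators give rise to a decision problem:
\begin{center}
\begin{tabular}{ll}
Given: & Languages $I,E\in\cC$.\\
Question: & Does $\cS$ contain a language that separates $I$ from $E$?
\end{tabular}
\end{center}
In this paper, $\cC$ is mostly the class of context-free languages, and we ask
which choices of $\cS$ make the problem decidable.

\paragraph{Hunt's barrier.}
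The first answers were negative. \citet{SW76} showed undecidability when $\cS$
consists of all regular languages. \citet{Hunt82} extended this to every class
that contains the definite languages, in which membership depends on a prefix of
bounded length, or their mirror images. This rules out first-order logic and most
of its fragments. It was therefore a surprise when \citet{CMRZZ17} proved that
separability by piecewise testable languages (\ptl) is decidable. They showed
more: in every full trio, it is decidable exactly when the \emph{diagonal problem}
is. They closed by asking what happens for broader classes of separators, and
whether similar characterizations exist for them.

\paragraph{Beyond piecewise testable languages.}
The most general positive answer we know of is due to \citet{Zetzsche18}. He
replaces the scattered substring ordering by any member of a large family of well
quasi orderings and again obtains equivalence with the diagonal problem. This
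covers locally threshold testable languages with a fixed window, for which
context-free inputs had been treated by \citet{PRZ13}. Commutative separators can
be handled through Parikh images \citep{CG06}. On the negative side, the
undecidability of the universal theories of finite groups \citep{Slobodskoi81} and
of finite nilpotent groups \citep{Kharlampovich83} transfers easily to the two
corresponding classes of separators.

These results leave a wide gap. Many standard classes cannot test prefixes, so
that Hunt's theorem says nothing about them. Examples are the classes given by
varieties of groups, by reversible automata, and by monoids whose regular
$\mathcal J$-classes are groups.

\paragraph{Our Contribution.}
Many classical varieties of finite monoids are defined by saying what their
regular $\mathcal J$-classes may look like. We call such varieties
\emph{saturated}. The varieties for \ptl, for two-variable logic and for
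first-order logic are saturated. So is the variety $\vDH$ of monoids whose regular
$\mathcal J$-classes are groups from a given variety $\vH$. For trivial $\vH$, the
latter describes \ptl{} \citep{Simon75}.

For a saturated variety whose groups are specified by laws, we prove that exactly
one of three cases occurs. Here, a \emph{positive law} is an identity between two
distinct words without inverses.
\begin{itemize}
\item[--] The variety is $\vDH$ and $\vH$ has finite exponent. Then separability
is equivalent to the diagonal problem in every full trio.
\item[--] The variety is $\vDH$, where $\vH$ has infinite exponent and satisfies a
positive law. Then separability is decidable for context-free languages and
undecidable for indexed languages.
\item[--] In all other cases, separability is undecidable for context-free
languages.
\end{itemize}
The second case includes abelian groups and nilpotent groups of any fixed class.
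It cannot be reached by a reduction to the diagonal problem that works in all full
trios, because that problem is decidable for indexed languages.

The third case comes from two new barriers. Like Hunt's, they apply to all larger
classes of separators. One is formed by the counter-free reversible automata. The
other states that \emph{every variety of group languages that can separate any two
distinct words has undecidable separability for context-free languages}. Thus,
separators that test the presence of scattered substrings give a decidable
problem, while separators that test the parity of their number of occurrences do
not.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results.
Section~\ref{sec:patterns} proves the criterion for inseparability by $\vDH$.
Section~\ref{sec:char} derives the characterizations from their ingredients and
sets up the algorithm. The ingredients are supplied by Section~\ref{sec:dec}, for
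the decidable classes, and by Section~\ref{sec:undec}, for the undecidable ones.

\section{Preliminaries and Main Results}\label{sec:prelim}

We write $\Alph(w)$ for the set of symbols of a word $w$, and $v\preceq w$ if $v$
is a scattered substring of $w$. A \emph{piece language} has the form
$\{w\in A^*\mid v\preceq w\}$, and \ptl{} is the Boolean closure of the piece
languages.

A \emph{variety} is a class $\vV$ of finite monoids closed under submonoids,
quotients and finite direct products. Separability \emph{by $\vV$} means
separability by a language recognized by a member of $\vV$. We use basic facts on
Green's relations, for which we refer to \citet{Almeida95}. A $\mathcal J$-class
is \emph{regular} if it contains an idempotent. For a variety of groups $\vH$, the
variety $\vDH$ consists of the monoids whose regular $\mathcal J$-classes are
groups from $\vH$. Equivalently, all subgroups are in $\vH$ and
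$(xy)^\omega=(yx)^\omega$ holds, where $x^\omega$ is the idempotent power of $x$.

A variety of groups $\vH$ is \emph{equational} if it consists of all finite groups
that satisfy some set of group laws. It satisfies a \emph{positive law} if there
are two distinct words that have the same image under every morphism into a group
of $\vH$. Nilpotent groups of a fixed class satisfy a positive law
\citep{Malcev53}.

A \emph{full trio} is a language class effectively closed under rational
transductions. Its \emph{diagonal problem} asks whether a given
$L\subseteq A^*$ contains, for each $n$, a word in which every symbol of $A$ occurs
at least $n$ times. In a full trio, the diagonal problem is decidable as soon as it
is decidable for inputs $L\subseteq a_1^*\cdots a_n^*$, and emptiness is then
decidable too \citep{CMRZZ17}.

We call a separability problem \emph{decidable} if it has an algorithm for each
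fixed alphabet. Accordingly, each undecidability result holds over one fixed
alphabet.

\subsection{Separability and Common Patterns}

A \emph{pattern} is a sequence $\pi=(u_0,B_1,u_1,\ldots,B_r,u_r)$, with $r\ge0$,
of words $u_i\in A^*$ and nonempty sets $B_i\subseteq A$ such that
\begin{enumerate}[(i)]
\item $u_{i-1}$ does not end, and $u_i$ does not begin, with a symbol of $B_i$;
\item if $0<i<r$ and $u_i=\varepsilon$, then neither of $B_i,B_{i+1}$ includes the
other.
\end{enumerate}
These are the proper factorization patterns of \citet{CMRZZ17}. A
\emph{$\pi$-factorization} of $w$ is a tuple $(w_1,\ldots,w_r)$ with
$w_i\in B_i^*$ and $w=u_0w_1u_1\cdots w_ru_r$. For $n\ge1$, a word is
\emph{$n$-rich over $B$} if it is a product of $n$ words with alphabet exactly
$B$. A $\pi$-factorization is \emph{$n$-rich} if each $w_i$ is $n$-rich over
$B_i$.

When $u_i$ is empty, symbols near the border between $w_i$ and $w_{i+1}$ may be
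attributed to either side. To account for this, let $C_i=B_i\cap B_{i+1}$ if
$0<i<r$ and $u_i=\varepsilon$, and let $C_i=\emptyset$ for all other
$i\in\{0,\ldots,r\}$. Let $\varphi$ be a morphism from $A^*$ to a finite group.
Two $\pi$-factorizations $(v_1,\ldots,v_r)$ and $(w_1,\ldots,w_r)$, possibly of
different words, are \emph{$\varphi$-equivalent} if there are $s_i\in C_i^*$ with
\begin{equation}\label{eq:slide}
\varphi(v_is_i)=\varphi(s_{i-1}w_i)\qquad\text{for }1\le i\le r.
\end{equation}
Since each $\varphi(C_i^*)$ is a group, this is an equivalence relation. It has
finitely many classes.

\begin{example}
Let $\pi=(\varepsilon,\{a,b\},\varepsilon,\{b,c\},\varepsilon)$, and let $\varphi$
count each symbol modulo $m$. Then $\varphi$-equivalence compares, modulo $m$, the
number of $a$'s, the number of $c$'s, and the \emph{total} number of $b$'s.
\end{example}

Our first result extends the pattern theorem of \citet{CMRZZ17}, which is the case
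of trivial $\vH$. For abelian groups, a related normal form for profinite words is
given by \citet{AKW24}.

\begin{theorem}\label{thm:patterns}
Let $\vH$ be a variety of groups. Two arbitrary languages $I,E\subseteq A^*$ are
inseparable by $\vDH$ if and only if there is a pattern $\pi$ with the following
property. For every $n\ge1$ and every morphism $\varphi$ from $A^*$ to a group of
$\vH$, some word of $I$ and some word of $E$ have $\pi$-factorizations that are
$n$-rich and $\varphi$-equivalent.
\end{theorem}

We call such a $\pi$ a \emph{common $\vH$-pattern} of $I$ and $E$.

\subsection{Characterizations for Decidable Separability}

For a regular $\mathcal J$-class $J$ of a finite monoid $M$, let $M_J$ be the
monoid consisting of $J$, a new identity and a new zero. The product of
$x,y\in J$ is their product in $M$ if this lies in $J$, and zero otherwise.

\begin{definition}
A variety $\vV$ is \emph{saturated} if a finite monoid $M$ belongs to $\vV$
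exactly when $M_J\in\vV$ for all regular $\mathcal J$-classes $J$ of $M$.
\end{definition}

Examples are the $\mathcal J$-trivial, $\mathcal R$-trivial, $\mathcal L$-trivial
and aperiodic monoids, the varieties $\mathbf{DA}$, $\mathbf{DO}$ and
$\mathbf{DS}$, the block groups, all varieties $\vDH$, and the monoids with all
subgroups in $\vH$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\vV$ be a saturated variety or a variety of groups, and let $\vH$ be the class
of groups in $\vV$. Consider the statements:
\begin{enumerate}[(1)]
\item Separability of context-free languages by $\vV$ is decidable.
\item $\vV$ equals $\vDH$ or $\vH$, and $\vH$ satisfies a positive law.
\end{enumerate}
Then (1) implies (2). If $\vH$ is equational, then (1) and (2) are equivalent.
\end{theorem}

Some assumption on $\vH$ is needed for the converse. If $\vH$ consists of the
abelian groups whose order has all prime factors in a set $\Pi$, then $(a^p)^*$
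and $a(a^p)^*$ are separable by $\vDH$ exactly when the prime $p$ lies in $\Pi$,
and $\Pi$ may be undecidable.

\begin{corollary}
The $\mathcal J$-trivial monoids, which recognize exactly the piecewise testable
languages, form the only saturated variety of aperiodic monoids by which
separability of context-free languages is decidable.
\end{corollary}

The second characterization tells how far the theorem of \citet{CMRZZ17} on full
trios extends.

\begin{theorem}\label{thm:trios}
Let $\vV$ be a saturated variety whose class of groups $\vH$ is equational. The
following are equivalent:
\begin{enumerate}[(1)]
\item For every full trio, separability by $\vV$ is decidable if and only if the
diagonal problem is.
\item Separability of indexed languages by $\vV$ is decidable.
\item $\vV=\vDH$ and $\vH$ has finite exponent.
\end{enumerate}
\end{theorem}

The negative half of Theorem~\ref{thm:main} rests on a statement that needs no
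closure properties. A partial deterministic finite automaton is \emph{reversible}
if every symbol acts injectively on the states. It is \emph{counter-free} if
$q\cdot w^j=q$ with $j\ge1$ implies $q\cdot w=q$.

\begin{theorem}\label{thm:barriers}
Separability of context-free languages by a class $\cS$ is undecidable whenever
$\cS$ contains
\begin{enumerate}[(a)]
\item all Boolean combinations of languages of counter-free reversible automata, or
\item all languages recognized by the members of some variety of groups that
satisfies no positive law.
\end{enumerate}
\end{theorem}

\section{Common Patterns}\label{sec:patterns}

This section proves Theorem~\ref{thm:patterns}. Fix a pattern $\pi$. Let $b_i$ be
a word listing each symbol of $B_i$ once, and put
\[
z_n=u_0b_1^nu_1\cdots b_r^nu_r .
\]
The \emph{atoms} $\alpha_1,\ldots,\alpha_k$ of $\pi$ are the symbols of the words
$u_i$ and the sets $B_i$, read from left to right. A \emph{cutting} of a word $x$
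is a sequence $0=d_0\le\cdots\le d_k=|x|$ whose $j$-th \emph{piece}, formed by the
positions $d_{j-1}+1,\ldots,d_j$, lies in $\alpha_j^*$ if $\alpha_j$ is a set and
in $\{\alpha_j,\varepsilon\}$ if $\alpha_j$ is a symbol. Every $\pi$-factorization
gives a cutting, and a cutting of a word induces one of each scattered substring.

\begin{lemma}\label{lem:rigid}
Let $\varphi$ be a morphism from $A^*$ to a finite group.
\begin{enumerate}[(a)]
\item If a word has a $1$-rich $\pi$-factorization, then all its
$\pi$-factorizations are $\varphi$-equivalent.
\item If $z_{n+2}\preceq w$, then every $\pi$-factorization of $w$ is $n$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0<\cdots<c_k$ be the cutting given by a $1$-rich factorization of a word
$x$, and let $(d_j)_j$ be any cutting of $x$. We claim that $d_j>c_j$ implies the
following: $\alpha_j$ and $\alpha_{j+1}$ are sets, $d_j<c_{j+1}$, and the symbols
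between the two cuts belong to $\alpha_j\cap\alpha_{j+1}$.

By induction on $j$ we have $d_{j-1}<c_j$. Hence the $j$-th $d$-piece contains the
positions $c_j$ and $c_j+1$. So $\alpha_j$ is a set, and it contains the first
symbol of the $(j+1)$-th $c$-piece. By (i), $\alpha_{j+1}$ is a set as well. By
(ii) and richness, the $(j+1)$-th $c$-piece has a symbol outside $\alpha_j$. Thus
$d_j<c_{j+1}$, and the claim follows. The symmetric claim holds when $d_j<c_j$.

For (a), let $g_j=\varphi(x')^{-1}\varphi(x'')$, where $x'$ and $x''$ are the
prefixes of $x$ of lengths $c_j$ and $d_j$. At a border between adjacent atoms
$B_i,B_{i+1}$ we have $g_j\in\varphi(C_i^*)$, and at every other border $g_j=1$.
If $v$ and $w$ are the $j$-th pieces of the two cuttings, then
$\varphi(v)g_j=g_{j-1}\varphi(w)$. This is \eqref{eq:slide}.

For (b), take $x=z_{n+2}$ with its defining factorization, and let $(d_j)_j$ be
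induced by the factorization of $w$. By the claim and (ii), the part of
$b_i^{n+2}$ that is lost to a neighboring $d$-piece misses a symbol of $B_i$. It
is therefore shorter than $b_i$. Hence $b_i^n\preceq w_i$, and $w_i$ is $n$-rich.
\end{proof}

For a $\varphi$-equivalence class $\cO$, define the \emph{test language}
\[
T(\pi,\varphi,\cO)=\{w\mid z_3\preceq w\text{ and $w$ has a $\pi$-factorization in }\cO\}.
\]

\begin{lemma}\label{lem:test}
If $\varphi$ maps to a group $K\in\vH$, then $T=T(\pi,\varphi,\cO)$ is recognized
by a monoid of $\vDH$.
\end{lemma}

\begin{proof}
The language $T$ is regular. Let $\eta\colon A^*\to M$ be its syntactic morphism
and let $N=|z_3|+2k+1$. We first show:
\begin{equation}\label{eq:swap}
\text{if $y,y'$ are $N$-rich over the same set $C$ and $\varphi(y)=\varphi(y')$,
then $\eta(y)=\eta(y')$.}
\end{equation}
We may assume $C\ne\emptyset$. Suppose $xyx'\in T$. By Lemma~\ref{lem:rigid}, all
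factorizations of this word are $1$-rich and lie in $\cO$. Take one. It has only
$k-1$ inner cuts, so two consecutive factors of $y$ with alphabet $C$ lie in a
single piece. The atom $\alpha_j$ of this piece is then a set including $C$.

If $y$ extends beyond the right end of the piece, then, as in the previous proof,
$\alpha_{j+1}$ is a set and $y$ ends inside the next piece. We move the cut to the
end of $y$, and proceed likewise on the left. Now $y$ lies inside one piece.
Replacing it by $y'$ gives a factorization of $xy'x'$ in $\cO$. Moreover,
$z_3\preceq xy'x'$, because every word over $C$ of length at most $N$ is a
scattered substring of $y'$. Hence $xy'x'\in T$, and \eqref{eq:swap} follows by
symmetry.

Applying \eqref{eq:swap} to $(xy)^n$ and $(yx)^n$, for a large multiple $n$ of
$|K|\cdot|M|!$, shows that $M$ satisfies $(xy)^\omega=(yx)^\omega$. Now let $P$ be
a subgroup of $M$, and let $C$ be the set of symbols occurring in words of
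$\eta^{-1}(P)$. The words of $\eta^{-1}(P)$ that are $N$-rich over $C$ form a
nonempty semigroup $W$ with $W\eta^{-1}(P)\subseteq W$. Thus $\eta(W)=P$. By
\eqref{eq:swap}, $P$ is a quotient of the subgroup $\varphi(W)$ of $K$, so
$P\in\vH$.
\end{proof}

The next lemma is standard. We include the short argument.

\begin{lemma}\label{lem:richgroup}
Let $\psi\colon B^*\to M$ be a morphism with $M\in\vDH$. There is a morphism from
$B^*$ to a group of $\vH$ contained in $M$ that agrees with $\psi$ on all words
that are $|M|$-rich over $B$.
\end{lemma}

\begin{proof}
Let $\Alph(z)=B$ and $e=\psi(z)^\omega$. For $a\in B$, write $z=xay$. Then
$e=\psi(ayx)^\omega=\psi(yxa)^\omega$. Hence $e$ commutes with $\psi(a)$, and
$e\psi(a)$ has a right inverse in $e\psi(B^*)$. So $e\psi(B^*)$ is a group. If
$e'$ comes from another word with alphabet $B$, then $ee'$ is an idempotent of
both groups, so $e=e'$.

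An $|M|$-rich word $v$ has two prefixes $v'$ and $v'z$ with the same image and
$\Alph(z)=B$. Thus $\psi(v')=\psi(v')e$ and $\psi(v)=e\psi(v)$. The required
morphism is $v\mapsto e\psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Let $\pi$ be a common $\vH$-pattern, and let $\psi\colon A^*\to M$ with
$M\in\vDH$. Apply Lemma~\ref{lem:richgroup} to each $B_i$, and extend the
resulting morphisms to $A^*$ by sending all other symbols to the identity of the
group. Let $\varphi$ be their product. Choose $v\in I$ and $w\in E$ with
$|M|$-rich, $\varphi$-equivalent factorizations. The words $v_is_i$ and
$s_{i-1}w_i$ in \eqref{eq:slide} are $|M|$-rich over $B_i$, so
$\psi(v_is_i)=\psi(s_{i-1}w_i)$. We also have $s_0=s_r=\varepsilon$, and
$s_iu_i=u_is_i$ because one of the two words is empty. Applying these equalities
from left to right turns $\psi(w)$ into $\psi(v)$. Hence $\psi$ recognizes no
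separator.

For the converse, we only assume that no Boolean combination of piece languages
and test languages (with groups from $\vH$) separates $I$ from $E$. All these
combinations are recognized in $\vDH$, by Simon's theorem and
Lemma~\ref{lem:test}. List the piece and test languages as $S_1,S_2,\ldots$. For
each $n$, there are $x_n\in I$ and $y_n\in E$ that belong to the same languages
among $S_1,\ldots,S_n$. This property survives the passage to a subsequence. By
Lemma~3.1 of \citet{CMRZZ17} and their remark on proper patterns, every sequence
of words has a subsequence whose $n$-th word has an $n$-rich $\pi$-factorization,
for a single pattern $\pi$. We may thus assume this of $(x_n)_n$.

Given $m$ and $\varphi$, take $n$ so large that $n\ge m$, that
$z_{m+2}\preceq x_n$, and that $S_1,\ldots,S_n$ include the piece language of
$z_{m+2}$ and all languages $T(\pi,\varphi,\cO)$. Let $\cO$ be the class of the
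rich factorization of $x_n$. Then $y_n\in T(\pi,\varphi,\cO)$ and
$z_{m+2}\preceq y_n$. So $y_n$ has a factorization in $\cO$, and it is $m$-rich by
Lemma~\ref{lem:rigid}. Hence $\pi$ is a common $\vH$-pattern.
\end{proof}

The proof also gives a normal form for separators.

\begin{corollary}\label{cor:normal}
If $I$ and $E$ are separable by $\vDH$, then a Boolean combination of piece
languages and test languages with groups from $\vH$ separates them.
\end{corollary}

\section{The Characterization for Separability}\label{sec:char}

We now reduce Theorems~\ref{thm:main} and~\ref{thm:trios} to the results of
Sections~\ref{sec:dec} and~\ref{sec:undec}, and describe the algorithm that is
used in the decidable cases.

\subsection{Saturated Varieties}

\begin{lemma}\label{lem:cases}
Let $\vV$ be saturated, with class of groups $\vH$. If $\vV\ne\vDH$, then $\vV$
contains all $\mathcal R$-trivial monoids, or all $\mathcal L$-trivial monoids, or
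the transition monoids of all counter-free reversible automata.
\end{lemma}

\begin{proof}
Applying saturation to the trivial monoid shows that $\vV$ contains the
multiplicative monoid $\{0,1\}$. Hence $\vV$ is closed under adjoining a new zero
or a new identity, and $\vDH\subseteq\vV$. If the inclusion is strict, then some
$M\in\vV$ has a regular $\mathcal J$-class $J$ that is not a group. It contains
two distinct idempotents $e,f$.

Suppose they can be chosen $\mathcal L$-equivalent. Then $\{1,e,f\}$ is a
two-element left zero semigroup with an identity adjoined. Every finite left zero
semigroup with an identity adjoined embeds in a power of it. The regular
$\mathcal J$-classes of an $\mathcal R$-trivial monoid are left zero semigroups,
so $\vV$ contains all $\mathcal R$-trivial monoids. The case of
$\mathcal R$-equivalent idempotents is symmetric.

Otherwise, every $\mathcal R$-class and every $\mathcal L$-class of $J$ has
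exactly one idempotent, and $ef=fe=0$ in $M_J$. Let $\mathrm{Br}_n$ be the monoid
formed by the $n\times n$ matrix units, a zero and a new identity. Choose
$x\in eMf$ and $y\in fMe$ with $xy=e$ and $yx=f$. Then $\{1,0,e,f,x,y\}$ is a copy
of $\mathrm{Br}_2$ in $M_J$. Kronecker products show that each $\mathrm{Br}_n$ is
a quotient of a submonoid of a power of $\mathrm{Br}_2$. The transition monoid of
a counter-free reversible automaton is aperiodic, and its idempotents commute
because they are partial identities. So each of its regular $\mathcal J$-classes
yields some $\mathrm{Br}_n$, and the monoid lies in $\vV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Theorem~\ref{thm:barriers}(b), $\vH$ satisfies a positive law. If
$\vV$ is saturated, then Hunt's theorem (Lemma~\ref{lem:hunt}) and
Theorem~\ref{thm:barriers}(a) exclude the three alternatives of
Lemma~\ref{lem:cases}, so $\vV=\vDH$. The converse for equational $\vH$ is
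Proposition~\ref{prop:cfl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trios}]
The indexed languages form a full trio with a decidable diagonal problem
\citep{Zetzsche15}, so (1) implies (2). Assume (2). Then $\vV=\vDH$ by
Theorem~\ref{thm:main}. If $\vH$ had infinite exponent, every variable would have
exponent sum zero in every law of $\vH$. Then $\vH$ would contain all finite cyclic
groups, contradicting Proposition~\ref{prop:indexed}. Finally, (3) implies (1) by
Proposition~\ref{prop:finite}.
\end{proof}

\subsection{The Algorithm for Separability}\label{sec:algo}

Fix an alphabet $A$ and an equational variety $\vH$ with a positive law. Let $G$
be the quotient of the free group on $A$ by the intersection of the kernels of all
morphisms to groups of $\vH$. Let $\gamma\colon A^*\to G$ be the natural morphism.
The group $G$ satisfies the laws of $\vH$. Hence the morphisms from $A^*$ onto
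groups of $\vH$ are exactly the compositions of $\gamma$ with a finite quotient
map of $G$.

A finitely generated, residually finite group with a positive law is virtually
nilpotent, that is, it has a nilpotent subgroup of finite index
\citep{Shalev93,BMM97}. So $G$ is virtually nilpotent. In particular, it is
finitely presented, and its finite quotients can be enumerated. Following the plan
of \citet{CMRZZ17}, we interleave two semi-procedures.

\paragraph{Positive semi-procedure.}
We enumerate the regular languages $S$ of Corollary~\ref{cor:normal} and test
whether $I\setminus S$ and $E\cap S$ are empty. This works in every full trio with
decidable emptiness.

\paragraph{Negative semi-procedure.}
By Theorem~\ref{thm:patterns}, it suffices to semi-decide whether a given pattern
is a common $\vH$-pattern. This property quantifies over all $n$ and over all
finite quotients of $G$. The next section removes both quantifiers.

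\section{Decidable Classes}\label{sec:dec}

We keep the notation of Section~\ref{sec:algo}.

\paragraph{Groups of finite exponent.}
In this case one quotient suffices. The result is close in spirit to the theorem
of \citet{Zetzsche18}.

\begin{proposition}\label{prop:finite}
Let $\vH$ have finite exponent $e$. A full trio has decidable separability by
$\vDH$ if and only if its diagonal problem is decidable.
\end{proposition}

\begin{proof}
The group $G$ is finitely generated, virtually nilpotent and of finite exponent,
hence finite. So $\pi$ is a common $\vH$-pattern if and only if there is a
$\gamma$-equivalence class $\cO$ in which both $I$ and $E$ have $n$-rich
factorizations for all $n$. For $r=0$, this is a membership test. Otherwise,
consider the rational transduction that maps $w$ to
$\$_1^{n_1}\cdots\$_r^{n_r}$ whenever $w$ has a factorization in $\cO$ with each
$w_i$ being $n_i$-rich. Applying it to $I$ and $E$ yields two instances of the
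diagonal problem.

Conversely, let $L\subseteq a_1^*\cdots a_n^*$ and $q=e+1$. The languages
\begin{align*}
I&=\{a^{qk_1}b\cdots a^{qk_n}b\mid a_1^{k_1}\cdots a_n^{k_n}\preceq w\text{ for some }w\in L\},\\
E&=\{a^{qk_1+1}b\cdots a^{qk_n+1}b\mid k_1,\ldots,k_n\in\N\}
\end{align*}
belong effectively to the full trio. If $L$ is a positive instance, then both
contain words whose $n$ exponents are arbitrarily large multiples of $e$. Then
$(\varepsilon,\{a\},b,\ldots,\{a\},b)$ is a common $\vH$-pattern.

If there is a common $\vH$-pattern, then all its sets equal $\{a\}$, since the
number of $b$'s is fixed. Each of the $n$ runs of $a$'s contains one of these
sets, because the lengths of that run in $I$ and in $E$ differ modulo $q$. Hence
$L$ is a positive instance.
\end{proof}

\paragraph{Context-free languages in virtually nilpotent groups.}
When $G$ is infinite, we first parametrize the values of rich factorizations by
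finitely many integer exponents.

\begin{lemma}\label{lem:bounded}
Let $W$ be a submonoid of a finitely generated virtually nilpotent group. There
are $g_1,\ldots,g_h\in W$ such that the subgroup generated by $W$ equals
$\langle g_1\rangle\cdots\langle g_h\rangle$.
\end{lemma}

\begin{proof}
All subgroups of the ambient group are finitely generated. Let $P=\langle W\rangle$,
let $N$ be a nilpotent normal subgroup of finite index in $P$, and let
$N_0=\langle W\cap N\rangle$. The monoid $W$ maps onto $P/N$, so it contains a
transversal $X$ with $1\in X$.

For $x\in X$ and $g\in W$, let $y\in X$ represent the coset of $xg$ and let
$y'\in X$ represent its inverse. Then $xg=(xgy')(yy')^{-1}y\in N_0X$. Thus $W$
permutes the finitely many cosets $N_0x$, and $P=N_0X$.

The group $N_0$ is nilpotent and generated by a finite set $Y\subseteq W$. It
remains to write it as a finite product of groups $\langle y\rangle$ with
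$y\in Y$. We use induction on its class $c$. The last nontrivial term of its lower
central series is central and generated by the commutators $[y_1,\ldots,y_c]$ with
$y_i\in Y$. Since $[y_1,\ldots,y_c]^n=[y_1^n,y_2,\ldots,y_c]$, it lies in such a
product. Apply the induction hypothesis to the quotient by this term.
\end{proof}

An \emph{expression over $B$} is a formal product of words and of powers $y^x$,
where all words are in $B^*$ and $x$ is a variable. Variables may repeat. For
nonnegative values of the variables, an expression denotes a word. For integer
values, it denotes an element of $G$. A \emph{scheme} for a language $L$ and a
pattern $\pi$ is a tuple of expressions over $B_1,\ldots,B_r$ that denotes, for all
nonnegative values, a $\pi$-factorization of a word of $L$. It is \emph{rich} if,
for each $i$, its $i$-th expression contains a power $y^x$ with $\Alph(y)=B_i$. The
\emph{value} of a factorization $(w_1,\ldots,w_r)$ is
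$(\gamma(w_1),\ldots,\gamma(w_r))\in G^r$.

\begin{lemma}\label{lem:schemes}
Given a context-free language $L$ and a pattern $\pi$, one can enumerate schemes
for $L$ and $\pi$ so that the following holds for some finite set $\Sigma$ of
enumerated schemes and some $n_0$. The value of every $\pi$-factorization of a word
of $L$ is denoted by a scheme of $\Sigma$ at integer values of its variables. If
the factorization is $n_0$-rich, this scheme can be chosen rich.
\end{lemma}

\begin{proof}
Let $B_1',\ldots,B_r'$ be disjoint copies of $B_1,\ldots,B_r$. Write each
$\pi$-factorization of a word of $L$ as a word of $(B_1')^*\cdots(B_r')^*$. The
resulting language $L'$ is effectively context-free, and taking values is a
morphism $\gamma'$ to $G^r$. We may assume that $L'$ is nonempty and given by a
grammar without useless nonterminals.

A \emph{pump} of a nonterminal $X$ is a pair $(y,y')$ of terminal words with
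$X\Rightarrow^*yXy'$. Each of its two \emph{sides} uses at most one of the
alphabets $B_i'$, because its square occurs in a word of $L'$. The pumps of $X$
form a monoid under nesting, and $(y,y')\mapsto(\gamma'(y),\gamma'(y')^{-1})$ is a
morphism from this monoid to $G^r\times G^r$.

A \emph{skeleton} is a complete derivation tree in which no nonterminal repeats
along a path. There are finitely many. Take a skeleton and, at each inner node, a
finite list of pumps of its nonterminal. Nesting these pumps at the node, each
iterated according to its own variable, gives a scheme. We enumerate all schemes
of this form.

For each $X$, Lemma~\ref{lem:bounded} gives a list of pumps such that the image of
every pump of $X$ is a product of integer powers of their images, in the order of
the list. For each $i$ such that some pump of $X$ has a side with alphabet exactly
$B_i'$, append one such pump. Let $\Sigma$ consist of one scheme per skeleton,
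built from these lists.

Every derivation tree arises from a skeleton by inserting one pump at each inner
node. Indeed, cut at a lowest occurrence of the root nonterminal and continue with
the subtrees below it, in which this nonterminal no longer occurs. The value of
the derived word is thus denoted by the scheme of that skeleton.

The derived word is also a product of at most $\ell$ segments, each a terminal of
the skeleton or a side of a pump, where $\ell\ge1$ depends only on the grammar. Put
$n_0=2\ell$. If the factorization is $n_0$-rich, then for each $i$ two consecutive
factors with alphabet $B_i'$ lie in one segment. This segment is a side of a pump,
and its alphabet is exactly $B_i'$. By the choice of the lists, the scheme is rich.
\end{proof}

\paragraph{Equations in all finite quotients.}
We use the following theorem of \citet{Ax67,Ax68}: it is decidable whether a finite
system of polynomial equations with integer coefficients has a solution modulo
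every positive integer.

\begin{lemma}\label{lem:ax}
Given finitely many equations between expressions over $A$, one can decide whether
in every finite quotient of $G$ they have a common solution in integers.
\end{lemma}

\begin{proof}
We use standard facts on finitely generated nilpotent groups \citep{Segal83}. The
group $G$ has a torsion-free nilpotent normal subgroup $N$ of finite index, and $N$
embeds in a group of unitriangular integer matrices. Inducing this representation
gives an embedding $G\le\mathrm{GL}_D(\Z)$ in which $N\le\mathrm{UT}_D(\Z)$ and all
elements outside $N$ have zero diagonal. The matrices of $\mathrm{UT}_D(\Z)$ that
have a positive power in $N$ form a group in which $N$ has finite index. Hence
there is a $j\ge1$ such that the $j$-th power of each of them lies in $N$.

We claim that every finite quotient of $G$ factors through reduction modulo some
$m$. Let the quotient have order $q\ge2$, and put $m=qj\,D!$. An element
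$g=1+mX$ of $G$, with $X$ integral, lies in $N$. The matrix
\[
h=\sum_{l<D}\binom{1/(qj)}{l}(mX)^l
\]
is integral and unitriangular, and $h^{qj}=g$. So $g$ is the $q$-th power of
$h^j\in N$, and it vanishes in the quotient. This proves the claim.

We must therefore decide whether the equations are solvable modulo every $m$. Let
$e=[G:N]\,D!$. For $g\in G$, the entries of
\[
g^{ex}=\sum_{l<D}\binom{D!\,x}{l}\bigl(g^{[G:N]}-1\bigr)^l
\]
are polynomials in $x$ with integer coefficients. Once the residues of all
variables modulo $e$ are fixed, the equations thus become a polynomial system over
$\Z$. There are finitely many choices of residues. If the equations are solvable
modulo every $m$, then one choice works modulo $m!$ for infinitely many $m$, and
hence modulo every integer. Ax's theorem decides this for each choice.
\end{proof}

\begin{proposition}\label{prop:cfl}
Let $\vH$ be equational and satisfy a positive law. Then separability of
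context-free languages by $\vDH$ and by $\vH$ are both decidable.
\end{proposition}

\begin{proof}
For $\vDH$, the negative semi-procedure enumerates patterns $\pi$, rich schemes
$(v_1,\ldots,v_r)$ for $I$ and $(w_1,\ldots,w_r)$ for $E$ from
Lemma~\ref{lem:schemes}, and expressions $s_i$ over $C_i$. The two schemes and the
$s_i$ use pairwise disjoint sets of variables. It stops when, according to
Lemma~\ref{lem:ax}, the system
\begin{equation}\label{eq:system}
v_is_i=s_{i-1}w_i\qquad(1\le i\le r)
\end{equation}
is solvable in every finite quotient of $G$.

Suppose it stops. Given $n$ and a finite quotient, we add a multiple of its order
to all variables of a solution, so that they become at least $n$. This yields
$n$-rich equivalent factorizations of a word of $I$ and a word of $E$. So $\pi$ is
a common $\vH$-pattern.

Conversely, let $\pi$ be a common $\vH$-pattern. By Lemma~\ref{lem:bounded},
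choose $s_i$ so that it denotes all elements of the group generated by
$\gamma(C_i^*)$. Let $G_n$ be the quotient of $G$ by the intersection of its
subgroups of index at most $n$. It is finite. For every large $n$,
Lemma~\ref{lem:schemes} gives a pair of rich schemes, from a fixed finite set, for
which \eqref{eq:system} is solvable in $G_n$. One pair works for infinitely many
$n$. Each finite quotient of $G$ is a quotient of almost all $G_n$, so the
semi-procedure stops at this pair.

Two languages are inseparable by $\vH$ exactly when their images meet in every
finite quotient of $G$. So separability is semi-decided by enumerating these
quotients. For inseparability, run the procedure above with
$\pi=(\varepsilon,A,\varepsilon)$ and without asking for richness.
\end{proof}

Nilpotent groups of class $c$ recognize the languages that count scattered
substrings of length at most $c$ modulo an arbitrary integer \citep{Therien83}.
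Proposition~\ref{prop:cfl} thus gives, for each $c$, a decidable class that
contains these languages together with \ptl.

\section{Undecidable Classes}\label{sec:undec}

Fix a deterministic machine $\cM$ with $d$ counters whose accepted inputs and
rejected inputs form a recursively inseparable pair of subsets of $\N$
\citep{Minsky67}. It halts when it accepts or rejects, and its last counter starts
at zero and is incremented in every step. We write configurations as words over a
fixed alphabet $\Gamma$, with counters in unary, so that the step relation $\vdash$
is rational. The run on input $m$ is $c_0\vdash c_1\vdash\cdots$, and it ends with
$c_h$ if it is finite.

In each reduction, we compute from $m$ two languages over a fixed alphabet. They
\emph{intersect} if $\cM$ accepts $m$, and a language of the class under study
\emph{separates} them if $\cM$ rejects $m$. This proves undecidability for that
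class and for all larger ones. We first recall Hunt's theorem in this form.

\begin{lemma}[\citealp{Hunt82}]\label{lem:hunt}
Separability of context-free languages is undecidable for every variety that
contains all $\mathcal R$-trivial or all $\mathcal L$-trivial monoids.
\end{lemma}

\begin{proof}
Consider sequences of configurations, each followed by $\#$ and every second one
reversed, that start with $c_0$ and end with an accepting configuration. Let $I$
require that all even-numbered steps are correct, and let $E$ require this of the
odd-numbered ones. An accepting run lies in $I\cap E$. If $m$ is rejected, the
parity of the first incorrect step separates $I$ from $E$. It depends only on a
prefix of bounded length, so it is recognized by an $\mathcal R$-trivial monoid.
Take mirror images for the other case.
\end{proof}

\subsection{Reversible Automata}

A reversible automaton cannot find the first error in a run and then ignore the
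rest of its input. We therefore give each configuration a time stamp that such an
automaton can read wherever it occurs. Let $\sigma$ be the morphism
\[
\sigma(a)=aaba,\qquad\sigma(b)=bbab .
\]
A \emph{block} is a word $u\langle c\rangle v\#$ with $u,v\in\{a,b\}^*$ and
$c\in\Gamma^*$. If $c\vdash c'$, its \emph{successor} is
$\sigma(u)\langle c'\rangle\sigma(v)\#$. Let $R_m$ be the set of pairs
\[
\bigl(\beta_1\cdots\beta_\ell\,\beta_{\ell+1},\ \ a\langle c_0\rangle a\#\,\beta_1'\cdots\beta_\ell'\bigr),
\]
where $\ell\ge0$, each $\beta_i'$ is the successor of the block $\beta_i$, and the
block $\beta_{\ell+1}$ holds an accepting configuration. The relation $R_m$ is
rational. If $m$ is accepted, it contains a pair $(x,x)$.

\begin{lemma}\label{lem:stamps}
If $m$ is rejected, there are finitely many counter-free reversible automata such
that, for each $(x,y)\in R_m$, one of them accepts exactly one of $x$ and $y$.
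\end{lemma}

\begin{proof}
Let $0\le k\le h+1$ and $W_k=\sigma^k(\{a,b\}^*)$. A block
$u\langle c\rangle v\#$ is \emph{$k$-deep} if $u,v\in W_k$. It has
\emph{$k$-type} $i$, for $0\le i<k$, if
\[
u\in W_k\,\sigma^i(a),\qquad c=c_i,\qquad v\in\sigma^i(a)\,W_k .
\]
These cases exclude each other, as one sees from $|u|$ modulo $4^k$. For
$X\subseteq\{0,\ldots,k-1\}$, let $L(k,X)$ be the set of sequences of blocks that
are $k$-deep or have a $k$-type in $X$.

Suppose that $(x,y)\in R_m$ and that $x,y$ belong to the same languages $L(k,X)$.
We have $x\in L(0,\emptyset)$. If $x\in L(k,\{0,\ldots,k-1\})$ with $k\le h$, then
$y\in L(k+1,\{0,\ldots,k\})$ by the definition of $R_m$, and so the same holds for
$x$. Hence both words lie in $L(h+1,\{0,\ldots,h\})$. Omitting one element of $X$
at a time shows that the same $(h+1)$-types occur in $x$ and in $y$.

Type $0$ occurs in $y$. A block of type $i<h$ in $x$ is not accepting, so its
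successor occurs in $y$. This successor has type $i+1$, since
$\sigma(W_{h+1})\subseteq W_{h+1}$. Therefore $x$ has a block of type $h$. But
$c_h$ is not accepting and has no successor, a contradiction.

It remains to build an automaton for $L(k,X)$. A \emph{flower} consists of two
cycles, labeled $\sigma^k(a)$ and $\sigma^k(b)$, that share one state, the center.
It is reversible because $\sigma^k(a)$ begins and ends with $a$, and $\sigma^k(b)$
with $b$. Take two flowers with centers $o$ and $o'$, and a state $z$ with a loop
for each symbol of $\Gamma$. Add the transitions
\[
o\xrightarrow{\ \langle\ }z\xrightarrow{\ \rangle\ }o'\xrightarrow{\ \#\ }o .
\]
For $i\in X$, the word $\sigma^i(a)$ is a proper prefix and a proper suffix of
$\sigma^k(a)$. Add a new path labeled $\langle c_i\rangle$ from
$o\cdot\sigma^i(a)$ to the state of the second flower from which $\sigma^i(a)$
leads to $o'$. Distinct $i$ give distinct endpoints, so the automaton is
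reversible. With $o$ initial and final, it accepts $L(k,X)$.

Suppose $q\cdot w^j=q$ with $w\neq\varepsilon$, and let $q'=q\cdot w$. If $w$
contains $\#$, then its prefix before the first $\#$ leads from both $q$ and $q'$
to $o'$, so $q=q'$. Otherwise the cycle stays at $z$ or inside one flower. In a
flower, $q\ne q'$ would give two different factorizations of the bi-infinite word
$\cdots www\cdots$ into $\sigma^k(a)$ and $\sigma^k(b)$. However, neither $aaba$
nor $bbab$ occurs at offset $1$, $2$ or $3$ in a product of two such words. So a
bi-infinite word has at most one factorization for $k=1$, and by induction at most
one for every $k$. Hence the automaton is counter-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barriers}(a)]
Let $\tilde y$ be the mirror image of $y$, written over a disjoint copy of the
alphabet. The languages $I=\{x\tilde y\mid(x,y)\in R_m\}$ and $E=\{x\tilde x\mid x
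\text{ is a word}\}$ are context-free, and they intersect if $m$ is accepted.

Let $m$ be rejected. A counter-free reversible automaton keeps both properties if
we reverse its transitions, or add loops for new symbols at all states. So each
automaton of Lemma~\ref{lem:stamps} yields one that tests the half $x$ of
$x\tilde y$ and one that tests the half $y$. The words on which some such pair of
automata disagrees form a separator.
\end{proof}

The same relation explains why indexed languages behave differently. Encoding
words by numbers in this way follows an idea of \citet{Zetzsche18}, who proved
undecidability for indexed languages and a logic with modular predicates.

\begin{proposition}\label{prop:indexed}
Separability of indexed languages is undecidable for every variety that contains
all finite cyclic groups.
\end{proposition}

\begin{proof}
Identify the symbols used in $R_m$ with the digits $1,\ldots,\kappa-1$. Let
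$\nu(x)$ be the value of $x$ in base $\kappa$, with the least significant digit
first. Put
\[
I=\{a^{\nu(x)}b^{\nu(y)}\mid(x,y)\in R_m\},\qquad E=\{a^nb^n\mid n\in\N\}.
\]
To see that $I$ is indexed, write $R_m=\{(f(z),g(z))\mid z\in Z\}$ with $Z$
regular and $f,g$ morphisms. A grammar writes $z\in Z$ on its index stack and
hands it to two nonterminals. On popping a symbol $c$, the first one produces
$a^{\nu(f(c))}$ and $\kappa^{|f(c)|}$ copies of itself. On the empty stack it
vanishes. The second one does the same with $b$ and $g$.

If $m$ is accepted, $I$ and $E$ intersect. Let $m$ be rejected, and put
$\tau_i=\sigma^i(a)\langle c_i\rangle\sigma^i(a)\#$. For $(x,y)\in R_m$, there is
a least $i\le h$ such that $\tau_0\cdots\tau_i$ is not a prefix of $x$, and this
word is a prefix of $y$. Hence $\nu(x)\not\equiv\nu(y)$ modulo
$\kappa^{|\tau_0\cdots\tau_h|}$. So a cyclic group recognizes a separator.
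\end{proof}

\subsection{Groups Without a Positive Law}

For a finite commutative ring $\Lambda$ with a unit $t$, let
$\Lambda\rtimes\langle t\rangle$ be the group in which $t$ acts on $(\Lambda,+)$ by
multiplication. We call a variety of groups \emph{wide} if, for every $k\ge1$, it
contains such a group with $(t^k-1)^k\ne0$ in $\Lambda$.
Theorem~\ref{thm:barriers}(b) follows from the next two propositions.

\begin{proposition}\label{prop:wide}
If $\vH$ is wide, then separability of context-free languages is undecidable for
every class that contains the languages recognized by groups of $\vH$.
\end{proposition}

Simulating counter machines inside an abelian normal subgroup is an idea of
\citet{Kharlampovich83}. Our difficulty is that nothing is known about $\Lambda$
beyond the inequality above. We handle it by representing counter values by the
Newton interpolation polynomials for the nodes $1,t,t^2,\ldots$.

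\begin{proof}
\emph{The configuration graph.} A \emph{rule} is a tuple $(q,\alpha,q',\alpha',Z)$
with states $q,q'$, vectors $\alpha,\alpha'\in\N^d$ and a set $Z$ of counters. It
links $(q,\alpha+\mu)$ with $(q',\alpha'+\mu)$ for every $\mu\in\N^d$ that vanishes
on $Z$. Increments, decrements and zero tests are rules. Replace each state of
$\cM$ by three copies, pairwise linked by \emph{copy rules}
$(q,0,q',0,\emptyset)$. Let each rule of $\cM$ go from the first copy of its source
to the second copy of its target. Then $q\ne q'$ in all rules. Let $Q$ be the new
set of states, and let $C$ be the connected component of the initial configuration
$(q_0,\mu_0)$ in the resulting undirected graph.

If $m$ is accepted, $C$ contains an accepting configuration. If $m$ is rejected,
then by determinism $C$ consists of copies of configurations that lead to $c_h$.
Because of the step counter, they do so within $h$ steps. In that case, $C$ is
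finite and contains no accepting configuration.

\smallskip\noindent
\emph{A linear encoding.} Let $T$ be the free abelian group on
$t,s_1,\ldots,s_d$. Let $\theta_j$ be the automorphism of the ring $\Z[T]$ that
sends $s_j$ to $s_jt^{-1}$ and fixes the other generators. Define commuting linear
operators $Y_j(u)=(1-s_j)\theta_j(u)$. With multi-index notation, put
\[
b_\mu=Y^\mu(1)=\prod_{j=1}^d\ \prod_{0\le l<\mu_j}(1-s_jt^{-l}),
\qquad\text{so that}\qquad Y^\alpha(u)=b_\alpha\,\theta^\alpha(u).
\]
Let $T_Z$ be the subgroup generated by $t$ and the $s_j$ with $j\notin Z$. In the
free module $\bigoplus_{q\in Q}\Z[T]e_q$, let $\bar U$ be the additive subgroup
generated by
\begin{itemize}
\item[--] $Y^\alpha(g)e_q-Y^{\alpha'}(g)e_{q'}$, for all rules
$(q,\alpha,q',\alpha',Z)$ and all $g\in T_Z$;
\item[--] $ge_q$, for all accepting states $q$ and all $g\in T$.
\end{itemize}
If $\mu$ vanishes on $Z$, then $b_\mu\in\Z[T_Z]$, and so
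$b_{\alpha+\mu}e_q-b_{\alpha'+\mu}e_{q'}\in\bar U$. Consequently,
$\bar w=b_{\mu_0}e_{q_0}$ lies in $\bar U$ if $m$ is accepted.

\smallskip\noindent
\emph{The languages.} Let $P$ be the free product of $T$ and an infinite cyclic
group $\langle e\rangle$. Then $P=F\rtimes T$, where $F$ is free on the conjugates
of $e$ under $T$. The direct power $P^Q$ is finitely presented, and the module
above is the abelianization of its subgroup $F^Q$. We also write $e_q$ for the
element $e$ in coordinate $q$.

For each rule, choose $\rho\in F^Q$ with image $b_\alpha e_q-b_{\alpha'}e_{q'}$,
taking $\rho=e_qe_{q'}^{-1}$ for copy rules. For each $g\in T_Z$, conjugate $\rho$
by the element with $\theta^\alpha(g)$ in coordinate $q$, with
$\theta^{\alpha'}(g)$ in coordinate $q'$, and with $1$ elsewhere. Let $U\le F^Q$ be
generated by all these conjugates and by the $T$-conjugates of $e_q$ for accepting
$q$. The image of $U$ in the module is $\bar U$.

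Let $q,q',q''$ be the three copies of a state, in any order. Thanks to the copy
rules, $U$ has elements with arbitrary $q$-coordinate in $F$ that are trivial
outside $\{q,q'\}$, and others that are trivial outside $\{q,q''\}$. Their
commutators generate $[F,F]$ in coordinate $q$. By this familiar argument on
subdirect products, $U$ is the full preimage of $\bar U$ in $F^Q$.

Take the generators of $P^Q$ and their inverses as the alphabet. Let $R$ consist
of the words $g^{-1}\rho^{\pm1}g$ for the above generators of $U$, together with
all such words in which $\rho$ is a defining relator of $P^Q$ and $g$ is arbitrary.
There are finitely many $\rho$, and for each of them $g$ ranges over the products
of a finite set of words. So $I=R^*$ is context-free. Its image in the free group
is the full preimage of $U$.

Choose a word $w$ representing an element of $F^Q$ with image $\bar w$. Let $E$ be
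the context-free language of all words equal to $w$ in the free group. If $m$ is
accepted, then $w$ represents an element of $U$, and $I\cap E\ne\emptyset$.

\smallskip\noindent
\emph{The separator.} Let $m$ be rejected. Each $u\in\Z[T]$ defines a function on
$\N^d$ by
\[
u(i)=u(t,t^{i_1},\ldots,t^{i_d})\in\Z[t^{\pm1}].
\]
We have $b_\mu(i)=0$ unless $i\ge\mu$, and $b_\mu(\mu)$ is a product of factors
$1-t^l$ with $l\ge1$. Hence the function $u$ has a unique, pointwise finite
expansion $\sum_\mu\delta_\mu(u)\,b_\mu$ over $\mathbb Q(t)$. Moreover,
$\delta_\mu(u)$ is a fixed linear combination of the values $u(i)$ with $i\le\mu$,
whose coefficients lie in $\Z[t^{\pm1}]$ up to division by such factors.

We have $(Y_ju)(i)=(1-t^{i_j})\,u(i')$, where $i'$ is $i$ with its $j$-th entry
decreased by one, and $(Y_ju)(i)=0$ if $i_j=0$. Thus $Y^\alpha(u)$ has the
expansion $\sum_\mu\delta_\mu(u)\,b_{\alpha+\mu}$. If $u\in\Z[T_Z]$, the function
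$u$ does not depend on the coordinates in $Z$, so $\delta_\mu(u)=0$ unless $\mu$
vanishes on $Z$. Define
\[
\lambda\Bigl(\sum_qu_qe_q\Bigr)=\sum_{(q,\mu)\in C}\delta_\mu(u_q).
\]
The set $C$ is finite, closed under all rules in both directions, and free of
accepting configurations. Therefore $\lambda$ vanishes on the generators of
$\bar U$, while $\lambda(\bar w)=1$.

For a suitable $k$, the map $(t^k-1)^k\lambda$ is a $\Z[t^{\pm1}]$-linear
combination of finitely many evaluations $u_q(i)$. Choose
$K=\Lambda\rtimes\langle t\rangle\in\vH$ with $(t^k-1)^k\ne0$. For each pair
$(q,i)$ that occurs, map $P^Q$ to $K$ by projecting to coordinate $q$ and sending
$e$ to $1\in\Lambda$, $t$ to $t$, and $s_j$ to $t^{i_j}$. On $F^Q$, this morphism
computes $u_q(i)$ in $\Lambda$. Let $\varphi$ be the product of these morphisms. If
$\varphi(w)$ belonged to $\varphi(U)$, we would obtain $(t^k-1)^k=0$ in $\Lambda$.
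Hence $\varphi(I)\cap\varphi(E)=\emptyset$, and a power of $K$ recognizes a
separator.
\end{proof}

For equational varieties, the next statement is a consequence of the dichotomy of
\citet{BM03}. We need it for all varieties of finite groups, and derive it from
known theorems of group theory. For the basic facts on finite groups used below,
see \citet{KS04}.

\begin{proposition}\label{prop:narrow}
A variety of groups $\vH$ that is not wide satisfies a positive law.
\end{proposition}

\begin{proof}
Let $k$ witness that $\vH$ is not wide. Then:
\begin{equation}\label{eq:milnor}
\text{if $g\in K\in\vH$ normalizes an abelian section $V$ of $K$, then
$(g^k-1)^k=0$ on $V$.}
\end{equation}
Indeed, we may assume that $V$ is a normal subgroup of $K$. Then
$V\rtimes\langle g\rangle$ embeds in $K\times K$ as the set of pairs $(vg^i,g^i)$.
Each cyclic submodule of $V$ thus gives a group
$\Lambda\rtimes\langle t\rangle\in\vH$.

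\smallskip\noindent
\emph{Step 1: $\vH$ contains finitely many nonabelian simple groups.} By the
classification of finite simple groups, an infinite family of them involves
arbitrarily large groups $\mathrm{Alt}(n)$, $\mathrm{PSL}_2(q)$ or
$\mathrm{Sz}(q)$ \citep[compare][]{Jones74}. These involve groups
$\mathbb F_q\rtimes\langle t\rangle$ with $t$ of arbitrarily large order,
contradicting \eqref{eq:milnor}. Let $e_0$ be the product of $(k^2)!$ and the orders
of the automorphism groups of the nonabelian simple groups in $\vH$.

\smallskip\noindent
\emph{Step 2: for $e=ke_0^k$ and $g\in K\in\vH$, the power $g^e$ lies in the
Fitting subgroup of $K$.} We must show that $g^e$ centralizes every chief factor
$V$ of $K$. We may assume that $V$ is a minimal normal subgroup.

Let $V$ be a product of nonabelian simple groups. By the Frattini argument, some
$g'\in Vg$ normalizes a Sylow $2$-subgroup of $V$. Its center is a product of
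nontrivial abelian groups, one in each simple factor. By \eqref{eq:milnor}, the
cycles of $g'$, and hence of $g$, on the simple factors have length at most $k^2$.
So $g^{e_0}$ centralizes $V$.

Let $V$ be an elementary abelian $p$-group. By \eqref{eq:milnor}, $g^{kp^k}$
centralizes $V$. This suffices if $p$ divides $e_0$. Otherwise, we show that
$\bar K=K/C_K(V)$ has no element $x$ of order $p$, so that already $g^k$
centralizes $V$. The group $\bar K$ acts faithfully and irreducibly on $V$, so it
has no nontrivial normal $p$-subgroup. Since $p\nmid e_0$, its generalized Fitting
subgroup $F^*$ has order prime to $p$. By the bounds just obtained, $x$ centralizes
all chief factors of $\bar K$ of order prime to $p$. By coprime action, it
centralizes $F^*$. This is impossible, because $F^*$ contains its own centralizer.

\smallskip\noindent
\emph{Step 3: for large $p$, the $p$-groups of $\vH$ have bounded class.} A Lie
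algebra over $\mathbb Q$ that satisfies $(\ad y)^kx=0$ is nilpotent of class at
most some $c=c(k)$ \citep{Zelmanov88}. Clearing denominators, the same bound holds
for Lie rings of $p$-power order when $p\ge p_0$. We take $p_0>\max(k,c+1)$.

Suppose that $p\ge p_0$ and that $\vH$ contains a $p$-group of class greater than
$c$. Then it contains one of class $c+1<p$. Let $\mathfrak l$ be its Lie ring under
the Lazard correspondence \citep{Khukhro98}, which also has class $c+1$. Fix
$x_0,y_0\in\mathfrak l$. In $\mathfrak l^{c+1}$, put
$x=(x_0,2x_0,\ldots,(c+1)x_0)$ and $y=(y_0,\ldots,y_0)$. Let $\mathfrak a$ be the
subring generated by all $(\ad y)^ix$.

The group element $y$ acts as $\exp(\ad y)$ on the abelian section
$\mathfrak a/[\mathfrak a,\mathfrak a]$, and $\exp(k\ad y)-1$ is the product of
$\ad y$ and an invertible operator commuting with it. By \eqref{eq:milnor},
$(\ad y)^kx\in[\mathfrak a,\mathfrak a]$. So there are Lie polynomials $f_j$,
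homogeneous of degree $j$ in their first argument, with
\[
n\,(\ad y_0)^kx_0=\sum_{j=2}^{c+1}n^jf_j(x_0,y_0)\qquad\text{for }n=1,\ldots,c+1 .
\]
The matrix $(n^j)_{1\le n,j\le c+1}$ is invertible modulo $p$, so
$(\ad y_0)^kx_0=0$. Hence $\mathfrak l$ has class at most $c$, a contradiction.

\smallskip\noindent
\emph{Step 4: the primes $p<p_0$.} Let $\hat P$ be the relatively free pro-$p$
group on two generators determined by the $p$-groups of $\vH$. By
\eqref{eq:milnor}, it does not involve the wreath product $C_p\wr C_{p^n}$ when
$p^n>k^2$. A finitely generated pro-$p$ group with this property is $p$-adic
analytic \citep{Shalev92}. A relatively free pro-$p$ group that is $p$-adic
analytic is virtually nilpotent \citep{BM04,Segal07}. So $\hat P$ is virtually
nilpotent.

\smallskip
By Steps 3 and 4, there are $e'$ and $c'$ such that the $e'$-th powers of any two
elements of a nilpotent group in $\vH$ generate a subgroup of class at most $c'$.
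By Step 2, the same holds for the $ee'$-th powers in any group of $\vH$.
Substituting these powers into Mal'cev's two-variable positive law for class $c'$
gives a positive law for $\vH$.
\end{proof}

The finite $p$-groups form a wide variety: take
$\Lambda=\mathbb F_p[t]/(t^{p^n}-1)$ with $p^n>k^2$. They recognize exactly the
Boolean combinations of languages that count a scattered substring modulo $p$
\citep{Eilenberg76}. Together with Proposition~\ref{prop:cfl} for nilpotent groups
of each class, this yields the following.

\begin{corollary}
Separability of context-free languages by Boolean combinations of parity tests on
scattered substrings is undecidable. There is no largest variety by which
separability of context-free languages is decidable.
\end{corollary}

\section{Concluding Remarks}

Hunt~III expected that separability offers no way around the undecidability of
intersection emptiness. Our results show how much of this expectation survives.
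For varieties of groups it is right as soon as the separators can tell all words
apart. Among saturated varieties it fails only for those of the form $\vDH$ with a
positive law, of which the $\mathcal J$-trivial monoids are the smallest.

The classification does not cover all varieties. For those that are neither
saturated nor varieties of groups, we only have the sufficient conditions for
undecidability in Theorem~\ref{thm:barriers} and in Hunt's theorem. Are there
further barriers among varieties of aperiodic monoids? Likewise, when $\vH$ has a
positive law but is not equational, we do not know the exact effectiveness
condition under which separability is decidable.

Two further questions concern the new decidable classes. Our algorithm comes with
no complexity bound, even for abelian groups. It also depends on the input class
only through Lemma~\ref{lem:schemes} and emptiness tests. Does an analogue of that
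lemma hold for the languages of vector addition systems?

\end{document}
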